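# Collective functions for proper actions of reductive Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a convex Hamiltonian manifold of a compact group, Knop described the functions that Poisson commute with all invariants in terms of a finite reflection group. We extend this description, in its local form, to proper actions of noncompact reductive groups, where the moment map can take nilpotent values. For invariant and, more generally, $G$-finite functions, it holds for every reductive $G$. For all smooth functions it holds under a condition on slices, which is automatic if the simple factors of $G$ are compact, complex or of type $SL_n(\mathbb R)$. In the course of the proof we establish Losev's irreducibility conjecture for conical Hamiltonian varieties.

## 1. Introduction

Let $G$ be the identity component of the real points of a connected reductive group $\mathbf G$. Identify $\mathfrak g^*$ with $\mathfrak g$ by a trace form. Let $G$ act **properly** on a symplectic manifold $M$, with equivariant moment map $\mu:M\to\mathfrak g$. The algebra of *collective functions* is
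$$\operatorname{Col}(M)=\{f\in C^\infty(M):\{f,C^\infty(M)^G\}=0\}.$$

Let $\mathfrak a$ be an affine subspace of a Cartan subalgebra of $\mathfrak g_{\mathbb C}$, and let $W\subset N_{\mathbf G}(\mathfrak a)/Z_{\mathbf G}(\mathfrak a)$ be a subgroup. Let $\widetilde{\mathbf G\mathfrak a}$ be the normalization of the closure of $\{(g\lambda,\lambda)\}\subset\mathfrak g_{\mathbb C}\times\mathfrak a$, and put
$$Y(\mathfrak a,W)=\widetilde{\mathbf G\mathfrak a}/W.$$
This affine variety has a finite map $\nu$ to $\mathfrak g_{\mathbb C}$. A *smooth function* on it is the restriction of a $C^\infty$ function on an ambient $\mathbb C^N=\mathbb R^{2N}$.

### Known results

For compact $G$, Guillemin and Sternberg [GS] conjectured that $\operatorname{Col}(M)=\mu^*C^\infty(\mathfrak g)$. Lerman [Le] disproved this for $SU(2)$. Karshon and Lerman [KL] showed that, for proper $\mu$, collective functions are continuous functions of $\mu$. The strongest result I know is the following.

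**Knop's theorem** [K1, Theorem 3.5]. *If $G$ is compact and $M$ is convex, then $\mu$ has a smooth lift $\Phi:M\to Y(\mathfrak a,W_M)$, with $W_M$ a reflection group, such that $\operatorname{Col}(M)=\Phi^*C^\infty(\Phi(M))$.*

Knop proves a local statement and uses convexity to glue. His later work [K3, K4] treats multiplicity free Hamiltonian and quasi-Hamiltonian manifolds, again for compact groups. Dual pairs and division properties for proper actions are discussed in [Or, FM], but I know of no analogue of Knop's theorem for noncompact groups.

Knop's proof uses compactness three times:

- for the Peter–Weyl theorem;
- for connectedness of fibres;
- to know that the complexified local models are cotangent bundles.

For noncompact $G$, the local models are more general conical Hamiltonian varieties. Losev [Lo2] showed that, for these, the geometric property which Knop needs would follow from an irreducibility statement that he left as a conjecture.

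### New results

Call a real module $V$ of a compact Lie algebra $\mathfrak k$ *large* if the vectors of $V_{\mathbb C}$ with nonzero stabilizer in $\mathfrak k_{\mathbb C}$ form a set of codimension at least two, possibly empty.

For $y\in M$, let $\mu(y)=\xi_s+\eta$ be the Jordan decomposition and let $\mathfrak l$ be the centralizer of $\xi_s$. Write $\mathfrak l=\mathfrak l_0\oplus\mathfrak l_1$, where $\mathfrak l_1$ is the sum of the simple ideals in which $\eta$ has nonzero component. Put $\mathfrak h=\mathfrak g_y$ and $\mathfrak h_0=\mathfrak h\cap\mathfrak l_0$. Call $y$ **tame** if $(T_yM/\mathfrak gy)^{\mathfrak h_0}$ is a large $\mathfrak h/\mathfrak h_0$-module.

A function is *$G$-finite* if its translates span a finite-dimensional space.

**Theorem A.** *For every $x\in M$ there are an affine subspace $\mathfrak a$, a reflection group $W$, a neighbourhood $B$ of $x$, and a smooth map $\Phi:B\to Y(\mathfrak a,W)$ with $\nu\circ\Phi=\mu$, such that:*

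*(a) For smooth $F$, the function $F\circ\Phi$ Poisson commutes with all invariants.*

*(b) Every $f\in\operatorname{Col}(M)$ is a continuous function of $\mu$ on $B$.*

*(c) Every $G$-finite $f\in\operatorname{Col}(M)$ equals $F\circ\Phi$ on $B$ for some smooth $F$.*

*(d) If all points near $x$ are tame, then every $f\in\operatorname{Col}(M)$ equals $F\circ\Phi$ on $B$ for some smooth $F$.*

**Theorem B.**

*(i) A point $y$ is tame if $\mu(y)$ is semisimple or $\mathfrak g_y$ is abelian.*

*(ii) Suppose each simple ideal of $\mathfrak g$ is compact, complex, or isomorphic to some $\mathfrak{sl}_n(\mathbb R)$. Then every point is tame. Hence $\operatorname{Col}(M)$ consists exactly of the functions that are locally of the form $F\circ\Phi$.*

*(iii) If moreover no simple ideal is compact, then $\Phi$ can be replaced by $\mu$. If in addition $\mu$ has connected fibres, then $f$ is collective if and only if, on each compact set, it agrees with an element of $\mu^*C^\infty(\mathfrak g)$.*

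For compact $G$, Theorem A is the local form of Knop's theorem. Part (iii) says that the Guillemin–Sternberg conjecture is locally true for all complex reductive groups and for $SL_n(\mathbb R)$.

**Theorem C** (conjecture (Irr) of [Lo2]). *Let $\mathbf L$ be a connected complex reductive group and $X$ an irreducible conical Hamiltonian $\mathbf L$-variety. Then all fibres of $X/\!/\mathbf L\to C_X$ are irreducible.*

The terms in Theorem C are recalled in Section 2.

### Limits of the results

I do not know whether tameness can be dropped from (d) for the remaining groups, such as $SU(3,1)$. The next two examples show that locality and reductivity cannot be dropped.

*The global statement fails for noncompact $G$.* Let $SL_2(\mathbb R)$ act on the cotangent bundle of the hyperbolic plane. The fibres of $\mu$ are connected. Choose hyperbolic elements $\xi_n\to0$ whose axes leave every compact set. Choose bump functions $\chi_n$ with sufficiently small disjoint supports and $\chi_n(\xi_n)=1$. The locally finite sum $\sum\chi_n\circ\mu$ is collective, but is not globally a continuous function of $\mu$.

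*Part (c) fails for nonreductive groups.* Let $SU(n)\ltimes\mathbb C^n$, $n\ge2$, act on $T^*\mathbb C^n$. All angular momenta of $\mathfrak{so}(2n)$ are collective and $G$-finite. After complexification, write momenta as $(p,p')$ and positions as $(q,q')$ in $\mathbb C^n\oplus\mathbb C^{n*}$. On $p=q=0$, the map $\mu$ depends only on $p'$. The angular momenta $p'\wedge q'$ are not integral over $\mathbb C[[p']]$, so no variety finite over $\mathfrak g_{\mathbb C}^*$ can work.

## 2. Tools

**(T1) Normal form** (Marle, Guillemin–Sternberg; see [BL]). Let $H=G_x$ and $\xi=\mu(x)$. Let $S$ be the symplectic slice, with quadratic moment map $\mu_S$. Let $\mathfrak m$ be an $H$-stable complement to $[\mathfrak g,\xi]$. An invariant neighbourhood of $x$ is isomorphic to one of $[1,\xi,0]$ in
$$\{(g,\tau,s)\in G\times(\xi+\mathfrak m)\times S:\ (\tau-\xi)|_{\mathfrak h}=\mu_S(s)\}/H,\qquad \mu=g\tau.$$

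Write $\xi=\xi_s+\eta$, and let $L$ be the connected centralizer of $\xi_s$. Choose an $H$-fixed $\mathfrak{sl}_2$-triple $(\eta,\vartheta,\eta^-)$ in $\mathfrak l$, zero if $\eta=0$. With $\mathfrak m=\mathfrak l_{\eta^-}$, the model becomes
$$G\times^H\Sigma,\qquad \Sigma=U\oplus S,\qquad \mu[g,u,s]=g(\xi+u+\mu_S(s)),\tag{1}$$
where $U=\mathfrak l_{\eta^-}\cap\mathfrak h^\perp\cong\mathfrak l_\eta/\mathfrak h$. On the fibre $\Sigma$, the symplectic form is pulled back from $S$.

The map $\mathfrak l^\perp\times\mathfrak l\to\mathfrak g$, $(z,\zeta)\mapsto\exp(z)\zeta$, is a local diffeomorphism at $(0,\xi)$. So near $x$, the manifold $M$ is the product of $\mathfrak l^\perp$ and the *cross-section* $\mu^{-1}(\mathfrak l)$, which is a Hamiltonian $L$-manifold there.

**(T2) Holomorphic normal form** ([Lo3]; [Lo2, §2.3]). Near a closed orbit, a smooth affine complex Hamiltonian variety of a reductive group is isomorphic to the complex version of (1), with $H$ reductive. The isomorphism is analytic and is defined over an open subset of the categorical quotient.

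**(T3) Conical varieties.** A smooth affine symplectic Hamiltonian $\mathbf L$-variety $X$ is *conical* if it has a $\mathbb C^\times$-action that commutes with $\mathbf L$, grades $\mathbb C[X]^{\mathbf L}$ nonnegatively, and gives $\omega$ and $\mu$ the same positive degree. The complex models (1) with nilpotent $\xi$ are conical [Lo2, §2.2].

Let $C_X$ be the spectrum of the integral closure of $\mathbb C[\mathfrak l]^{\mathbf L}$ in $\mathbb C[X]^{\mathbf L}$. Write $\varphi$ for the maps from $X$ and from $X/\!/\mathbf L$ to $C_X$. For irreducible conical $X$ we use four results of Losev.

1. $C_X=\mathfrak a/W$ for a linear subspace $\mathfrak a$ of a Cartan subalgebra and some $W\subset N(\mathfrak a)/Z(\mathfrak a)$. The map $C_X\to\mathfrak l/\!/\mathbf L$ is induced by inclusion [Lo1, Theorem 1.2.7; Lo2, §1].
2. $\varphi:X\to C_X$ is equidimensional [Lo2, Theorem 1.1].
3. If general orbits are closed, then general values of $\mu$ are semisimple [Lo1, Theorem 1.2.9].
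4. Suppose $X$ is simply connected and all fibres of $X/\!/\mathbf L\to C_X$ are irreducible. Then $C_X$ is smooth, and $X\to C_X$ is smooth outside codimension two [Lo2, Theorem 1.4(3)].

**(T4) Local convexity** [K2, Theorems 2.2 and 5.1]. For a compact connected group, let $\psi$ be the moment map followed by the projection to a Weyl chamber. Every orbit has arbitrarily small invariant open neighbourhoods on which $\psi$ has convex image and connected fibres, and is open onto its image.

**(T5) Grothendieck's connectedness theorem** [BS, Chapter 19]. Let $A$ be a complete noetherian local domain of dimension $n$, and let $a_1,\dots,a_r$ lie in its maximal ideal. Then $\operatorname{Spec}A/(a_1,\dots,a_r)$ cannot be disconnected by removing a closed set of dimension less than $n-r-1$.

**(T6) Chevalley's lemma.** Let $\alpha:A\to A'$ be an injective local map of complete noetherian local rings. For each $k$ there is $l$ with $\alpha^{-1}(\mathfrak m_{A'}^l)\subset\mathfrak m_A^k$. In particular, $\alpha(A)$ is closed.

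**(T7) Composite functions** [BM]. Let $\Phi$ be a real analytic map from a compact manifold to $\mathbb R^m$, with semialgebraic image, and let $f$ be smooth. Suppose that for each $p$ in the image there is a formal series $F_p$ whose pullback is the Taylor series of $f$ at every point of $\Phi^{-1}(p)$. Then $f=F\circ\Phi$ with $F$ smooth. The same holds on a finite disjoint union of closed balls, as one sees by projecting spheres onto them.

## 3. Proof of Theorem C

In Sections 3 and 4, all groups, Lie algebras and varieties are complex unless stated otherwise.

Put $N=X/\!/\mathbf L$ and $r=\dim\mathfrak a$. For $z\in N$, let $(H,\xi,S)$ be the data of the model at the closed orbit over $z$. Write $S=S'\oplus S^H$ and put $\rho(z)=\dim S^H$, an even number. By (T2), near $z$,
$$N=N_1\times S^H,\qquad N_1=(U\oplus S')/\!/H,\tag{2}$$
and $\varphi$ does not depend on the second factor. The stratification in the next lemma follows [Lo2].

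**Lemma 3.1.** *The number $\dim N-r$ is even, say $2c$, and $\rho\le2c$. Each nonempty fibre of $N\to\mathfrak a/W$ has pure dimension $2c$. In each fibre, the set where $\rho<2c$ has codimension at least two.*

*Proof.* Partition a fibre according to the conjugacy class of $H$ and the adjoint orbit of $\xi$. This gives finitely many constructible pieces.

Near $z$, the closed orbits of the same type are parametrized by $(u,s)\in U^H\oplus S^H$, with moment value $\xi+u$. By transversality, this value lies in $\mathbf L\xi$ only for $u=0$. So the piece through $z$ is locally $S^H$, of dimension $\rho(z)$.

Since $\varphi$ is dominant, (2) gives $\rho\le\dim N-r$. On the other hand, every component of a fibre has dimension at least $\dim N-r$. All assertions follow. ∎

The field $\mathbb C(\mathfrak a)^W$ is algebraically closed in $\mathbb C(N)$. Let $\hat N$ be the normalization of $N$ in the field $\mathbb C(N)\otimes_{\mathbb C(\mathfrak a)^W}\mathbb C(\mathfrak a)$. Then $N=\hat N/W$, and $\mathbb C[\hat N]$ is nonnegatively graded. The fibres of $\hat\varphi:\hat N\to\mathfrak a$ have pure dimension $2c$. It suffices to prove that they are irreducible. Put $\hat Z=\hat\varphi^{-1}(0)$.

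**Step 1: $\hat\varphi$ is smooth at the points of $\hat Z$ lying over any $z$ with $\rho(z)=2c$.**

Here $\xi$ is nilpotent, so $N_1$ is the quotient of the conical model $X_1$ with data $(H,\xi,S')$. The zero fibre of $N_1\to\mathfrak l/\!/\mathbf L$ has dimension zero, so this graded map is finite. Hence $N_1=C_{X_1}=\mathfrak a_1/W_1$ with $\dim\mathfrak a_1=r$.

Place $\mathfrak a_1$ and $\mathfrak a$ in one Cartan subalgebra. The germ $\mathfrak a_1\to N_1\to\mathfrak a/W$ commutes with the maps to $\mathfrak l/\!/\mathbf L$. So it sends each $\lambda$ to the class of some Weyl conjugate $w\lambda\in\mathfrak a$. For fixed $w$ this is an analytic condition on $\lambda$, so one $w$ works for all $\lambda$.

The finite surjective germ $\mathfrak a_1\times S^H\to N$ therefore lifts to $\hat N$. The lift is finite, and it is surjective onto a germ of $\hat N$ because $\hat N$ is normal. Its composite with $(\hat\varphi,\mathrm{pr}_{S^H})$ is the isomorphism $w\times\mathrm{id}$. Thus this germ of $\hat N$ is $\mathfrak a\times S^H$. The other points over $z$ are $W$-conjugate to this one.

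**Step 2: $\hat Z$ is irreducible.**

By Step 1 and Lemma 3.1, distinct components of $\hat Z$ meet in dimension at most $2c-2$. The completed local rings of $\hat N$ are domains of dimension $2c+r$, and $\hat Z$ is cut out by $r$ equations. By (T5), distinct components cannot meet at all.

But $\hat Z$ is connected: it contains the irreducible fixed-point set $\operatorname{Spec}\mathbb C[\hat N]_0$ and contracts to it.

**Step 3: the other fibres are irreducible.**

Let $\ell\subset\mathfrak a$ be a line through $0$, with coordinate $t$. Each component of $\hat\varphi^{-1}(\ell)$ is $\mathbb C^\times$-stable and has dimension $2c+1$. It therefore meets $\hat Z$ in dimension $2c$, and so contains $\hat Z$. By Step 1 there is only one such component.

The integral closure of $\mathbb C[t]$ in its function field is a normal, positively graded domain of dimension one. It is thus $\mathbb C[s]$, with $t=s^m$. Step 1 shows that $t$ has a simple zero along $\hat Z$, so $m=1$. Hence the general fibre over $\ell$ is irreducible. All fibres over $\ell\setminus0$ are isomorphic. ∎

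## 4. The normalized moment map of a local model

Start from a real model (1), replace $H$ by its identity component, and let
$$X=\mathbf L\times^{\mathbf H}\Sigma_{\mathbb C}$$
be the complexified cross-section, with $\xi_s$ subtracted from its moment map. It is conical. Its general orbits are closed, because real vectors have closed $\mathbf H$-orbits and are Zariski dense.

Let $Y$ be the spectrum of the integral closure of $\mathbb C[\mathfrak l]$ in $\mathbb C[X]$, and let $\Phi:X\to Y$ be the natural map. Then $Y/\!/\mathbf L=\mathfrak a/W$. Write $Y_\lambda$ for the fibres over $\mathfrak a/W$. Let $\mathbf L_{\mathfrak a}$ be the centralizer of $\mathfrak a$, and put $2k=\dim\mathbf L/\mathbf L_{\mathfrak a}$.

**Proposition 4.1.**

*(i) $W$ is a reflection group, and $\varphi:X\to\mathfrak a/W$ is smooth outside codimension two.*

*(ii) $Y=\widetilde{\mathbf L\mathfrak a}/W$, and $Y$ is flat over $\mathfrak a/W$. Each $Y_\lambda$ is irreducible of dimension $2k$ and has a dense orbit. The general fibre is $\mathbf L/\mathbf L_{\mathfrak a}$.*

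*(iii) Every component of $\varphi^{-1}(\lambda)\subset X$ dominates $Y_\lambda$.*

*Proof.* (i) Choose a finite cover $\mathbf L'\times T_1\times T_2$ of $\mathbf L$, with $\mathbf L'$ simply connected semisimple and $T_1,T_2$ orthogonal tori. Arrange that the connected lift $\tilde H$ of $\mathbf H$ lies in $\mathbf L'\times T_1$ and maps onto $T_1$. Replacing $T_1$ by $\tilde H/(\tilde H\cap\mathbf L')^0$, we may assume that $\tilde H\cap\mathbf L'$ is connected.

Then $X$ has the finite étale cover $X_1\times T^*T_2$, with the same ring of invariants, where $X_1=(\mathbf L'\times T_1)\times^{\tilde H}\Sigma_{\mathbb C}$. The variety $X_1$ is a vector bundle over the simply connected space $\mathbf L'/(\tilde H\cap\mathbf L')$. Theorem C and (T3.4) show that $\mathfrak a/W$ is smooth and that $\varphi$ is smooth outside codimension two.

By the Chevalley–Shephard–Todd theorem, $W$ is generated by pseudoreflections. These have order two because $\mathfrak a$ is rational: it is the annihilator of a general isotropy algebra in the centre of $\mathfrak l_{\mathfrak a}$.

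(ii) We argue as in [K1]. By (T3.3), $\overline{\mu(X)}=\overline{\mathbf L\mathfrak a}$. The general $Y_\lambda$ is irreducible and is a finite equivariant cover of the simply connected orbit $\mathbf L/\mathbf L_{\mathfrak a}$. So it equals this orbit. Thus $Y\to\mathfrak l\times\mathfrak a/W$ is finite and birational onto its image, which identifies $Y$.

Let $P$ be a parabolic subgroup with Levi factor $\mathbf L_{\mathfrak a}$. The map
$$\mathbf L\times^P(\mathfrak a+\mathfrak p_u)\longrightarrow\widetilde{\mathbf L\mathfrak a}$$
is proper and birational. Hence the $Y_\lambda$ are irreducible of dimension $2k$. They contain finitely many orbits, since they are finite over fibres of $\mathfrak l\to\mathfrak l/\!/\mathbf L$.

The source of this map has trivial canonical bundle. By Grauert–Riemenschneider vanishing, $\widetilde{\mathbf L\mathfrak a}$ has rational singularities. So $Y$ is Cohen–Macaulay, and it is flat over the smooth variety $\mathfrak a/W$.

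(iii) General orbits in $X$ are closed and have dimension $\operatorname{rank}d\mu=2k+r$. Thus $\dim X=2c+2k+2r$. A component $E$ of $\varphi^{-1}(\lambda)$ has codimension $r$, so
$$\operatorname{rank}\omega|_E\ge2c+2k.$$
General points of $E$ map into a single adjoint orbit $O$. On these points consider $\sigma=\omega-\mu^*\omega_O$, where $\omega_O$ is the Kirillov form. The form $\sigma$ is invariant, and orbit directions lie in its kernel. We claim that $\operatorname{rank}\sigma\le2c$. This gives $\dim O\ge2k$ and proves (iii).

General points of $E$ map into one piece of the partition in Lemma 3.1. Take the model $(H,\xi,S)$ over such an image point. By the Hilbert–Mumford criterion, an open subset of $E$ is swept out by $\mathbf L$ from an open subset of
$$\Lambda=[1,\ (U\oplus S)_{>0}\oplus S^H],$$
where weights refer to some one-parameter subgroup of $H$. The rank of $\omega|_\Lambda$ is $\dim S^H\le2c$.

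Moreover, $\mu(\Lambda)\subset\xi+\mathfrak l_{>0}\subset\xi+\mathfrak n$, where $\mathfrak n$ is the nilradical of a Borel subalgebra containing $\xi$. The variety $O\cap(\xi+\mathfrak n)$ is isotropic [CG, Theorem 3.3.7]. So $\mu^*\omega_O$ vanishes on the open subset of $\Lambda$ in question, and the claim follows. ∎

## 5. Formal first integrals

Let $\mathcal O$ be a formal power series ring over $\mathbb C$, with fraction field $\mathcal K$. For a finite family $s$ in $\mathcal O$, put
$$A(s)=\{f\in\mathcal O:\ df\in\textstyle\sum_i\mathcal K\,ds_i\}.$$
This is a closed subalgebra. The next lemma is a relative version of an argument of Moussu–Tougeron and Malgrange [MT, Ma].

**Lemma 5.1.** *Let $t_1,\dots,t_n$ lie in the maximal ideal. Suppose there are derivations $v_j$ of $\mathcal O$ that kill $s$ and such that the $n\times n$ minors of $(v_jt_i)$ have no common prime factor. Then every $f\in A(s,t)$ is a series $\sum f_\alpha t^\alpha$ with $f_\alpha\in A(s)$.*

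*Proof.* Discard some $s_i$ so that the $ds_i$ are independent over $\mathcal K$. Then $ds,dt$ are independent. Complete $(s,t)$ to a family whose differentials form a basis over $\mathcal K$. The dual derivations commute. Put $D_i=\partial/\partial t_i$.

For $f\in A(s,t)$ we have $v_jf=\sum_i(D_if)(v_jt_i)$. Cramer's rule and unique factorization give $D_if\in\mathcal O$. Thus the $D_i$ are continuous commuting derivations of $A(s,t)$. Put
$$\Pi f=\sum_\alpha(-t)^\alpha D^\alpha f/\alpha!.$$
Then $D_i\Pi f=0$, so $\Pi f\in A(s)$. Finally, $f=\sum_\alpha t^\alpha\,\Pi(D^\alpha f)/\alpha!$. ∎

**Proposition 5.2.** *Let $y$ be any point of the variety $X$ of Section 4, and let $\mathcal O=\hat{\mathcal O}_{X,y}$. Every $\mathfrak l$-finite element of $A(\mu)$ lies in $\Phi^*\hat{\mathcal O}_{Y,\Phi(y)}$.*

*Proof.* Such an element is a component of an equivariant formal map $f$ into a finite-dimensional module $V$, with all components in $A(\mu)$. If $\zeta\in\mathfrak l\otimes\mathcal K$ centralizes $\mu$, its vector field kills $\mu$ and hence $f$. So $\zeta f=0$. In particular, we may assume that the centre acts trivially on $V$, so that $V$ is a module of a finite cover of $\mathbf L$.

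By Proposition 4.1(ii), the equivariant maps $Y\to V$ form a graded free $\mathbb C[\mathfrak a]^W$-module. Let $b_1,\dots,b_m$ be a basis. At a general point, the $b_j$ form a basis of the vectors fixed by the centralizer of $\mu$. Hence $f=\sum c_jb_j$ with unique $c_j\in\mathcal K$.

We claim that the $b_j$ are pointwise independent on $X$ outside codimension two. Suppose they are dependent along a prime divisor $E$. Then $E$ does not dominate $\mathfrak a/W$, so by (T3.2) it dominates a prime divisor $D=\{\delta=0\}$.

By Proposition 4.1(ii) and (iii), the preimage $Y_D$ is irreducible and is dominated by $E$. By Proposition 4.1(i), $\delta$ has order one along $E$, and therefore along $Y_D$. Thus $Y_D$ is reduced, and so are its general fibres $Y_\lambda$.

On such a fibre the $b_j$ are linearly independent as equivariant maps. They are then pointwise independent on its dense orbit, since a relation at one point propagates along the orbit. This contradicts the dominance of $E\to Y_D$ and proves the claim.

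Cramer's rule now gives $c_j\in A(\mu)$. By uniqueness, the $c_j$ are $\mathfrak l$-invariant. The $\mathcal K$-span of $d\mu$ has dimension $2k+r$, and its restriction to orbit directions has rank $2k$. The kernel is therefore spanned by $d\varphi$, so $c_j\in A(\varphi)$. Lemma 5.1 with $s$ empty applies by Proposition 4.1(i). It shows that $c_j$ is a power series in $\varphi-\varphi(y)$. ∎

We next produce enough $\mathfrak l$-finite elements. The first lemma replaces the Peter–Weyl theorem by the classical finite-type argument for Killing tensors.

**Lemma 5.3.** *Let $L_0$ act properly on a real symplectic manifold, with moment map $\mu_0$, and suppose $\mu_0(y)=0$. Then the $\mathfrak l_0$-finite elements are dense in the algebra $A(\mu_0)$ at $y$.*

*Proof.* In the model (1), use coordinates $(q,u,s)$, with $q$ along the orbit and dual to $u$. Give them weights $0,2,1$. Since $\mu_0$ is homogeneous, $A(\mu_0)=\prod_dA_d$, where $A_d$ is the part of weight $d$. Each $A_d$ is $\mathfrak l_0$-stable. It suffices to show that it is finite-dimensional.

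Let $0\ne f\in A_d$. The Hamiltonian vector field of the invariant function $\frac12|u|^2$ kills $\mu_0$, and hence $f$. This field vanishes at $y$, with linear part $\pm\sum u_i\partial/\partial q_i$. That operator therefore kills the lowest-order Taylor term of $f$.

By $\mathfrak{sl}_2$-theory, the operator is injective on bihomogeneous polynomials with $\deg_q>\deg_u$. So the order of $f$ is at most $2\deg_u+\deg_s=d$. Hence $A_d$ embeds in the space of $d$-jets. ∎

**Lemma 5.4.** *In the setting of Section 4, let $\mathfrak l=\mathfrak l_0\oplus\mathfrak l_1$ be any decomposition of the real algebra $\mathfrak l$ into ideals. Put $\mathfrak h_0=\mathfrak h\cap\mathfrak l_0$, and suppose $\Sigma^{\mathfrak h_0}$ is a large $\mathfrak h/\mathfrak h_0$-module. Then at the base point $y=[1,0]$, every element of $A(\mu)$ is a power series in $\mu_1-\mu_1(y)$ with coefficients in $A(\mu_0)$.*

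*Proof.* Projecting $\mathfrak l\to\mathfrak l_1$ and $\Sigma\to\Sigma^{\mathfrak h_0}$ gives an equivariant submersion of complex germs
$$X\longrightarrow X'=(\mathbf L_1\times\Sigma_{\mathbb C}^{\mathfrak h_0})/(\mathfrak h/\mathfrak h_0)_{\mathbb C}.$$
Here $\mathbf L_1$ is a local group and the quotient is a local leaf space. On $X'$, the algebra $\mathfrak l_0$ acts trivially. By largeness, $\mathfrak l_{1,\mathbb C}$ acts with zero stabilizers outside codimension two.

Let $h_j$ be coordinates on $X'$, and let $v_j$ be the Hamiltonian fields of their pullbacks. The $v_j$ kill $\mu_0$. For a basis $e_i$ of $\mathfrak l_1$, we have $v_j\langle\mu_1,e_i\rangle=\pm e_ih_j$. This matrix has rank $\dim\mathfrak l_1$ outside codimension two, so Lemma 5.1 applies. ∎

We now return to $G$. Rename $\xi_s+\mathfrak a$ as $\mathfrak a$. The natural map $\mathbf G\times^{\mathbf L}Y\to Y(\mathfrak a,W)$ is an isomorphism over the elements of $\mathfrak a$ whose centralizer lies in $\mathbf L$ [K1, Lemma 5.3]. These form a neighbourhood of $\xi_s$.

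Let $\mathcal V\subset G\times^{H^0}\Sigma$ be a small invariant neighbourhood of the zero section. It is a finite cover of an invariant neighbourhood of $x$. We obtain an equivariant, analytic, semialgebraic lift of $\mu$:
$$\Phi:\mathcal V\subset\mathbf G\times^{\mathbf L}X\longrightarrow Y(\mathfrak a,W).$$

For $y\in\mathcal V$, let $A_y$ be the algebra $A(\mu)$ inside the ring of complex Taylor series at $y$. Let $R_y$ be the completed local ring of $Y(\mathfrak a,W)$ at $\Phi(y)$.

**Proposition 5.5.** *The map $\Phi^*:R_y\to A_y$ is injective. Its image is the closure of the $\mathfrak g$-finite elements. If $y$ is tame, it is bijective.*

*Proof.* The ring $R_y$ is a domain, by normality. It is finite over a power series ring in a system of parameters. Since $\Phi$ is dominant, the pullbacks of these parameters have independent differentials. So the kernel meets this subring in zero, and is therefore zero.

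By equivariance we may assume $y\in X$. In the cross-section coordinates $z\in\mathfrak l^\perp$ of (T1), $A_y$ consists of the power series in $z$ with coefficients in the algebra $A(\mu)$ of $X$. Likewise, $R_y=\hat{\mathcal O}_{Y,\Phi(y)}[[z]]$.

The coefficients of a $\mathfrak g$-finite element $f$ are restrictions of elements of $U(\mathfrak g)f$, so they are $\mathfrak l$-finite. Proposition 5.2 puts $f$ in the image. Conversely, regular functions on $Y(\mathfrak a,W)$ are $\mathfrak g$-finite, and the image is closed by (T6). This proves the second assertion.

Density of the $\mathfrak g$-finite elements in $A_y$ does not depend on the model. For tame $y$ we may therefore use the model centred at $y$. There $\mu_0(y)=0$, and $\mathfrak l_1$ kills $A(\mu_0)$. By Lemmas 5.3 and 5.4, the $\mathfrak l$-finite elements are dense in the algebra $A(\mu)$ of $X$. Proposition 5.2 shows that $\Phi^*$ is surjective for this model, and density follows. ∎

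## 6. Local connectedness of the fibres

We need the next proposition only for $K=1$. The extra group makes the induction work.

**Proposition 6.1.** *Let $K$ be compact and connected, and let $M$ be a Hamiltonian $G\times K$-manifold on which $G$ acts properly. Let $\mu$ be the moment map of $G$, and let $\psi$ be the chamber-valued moment map of $K$. Suppose $y_n,y_n'\to x$ and $\mu(y_n)=\mu(y_n')$. Then, for large $n$, the points $y_n,y_n'$ lie in one connected component of*
$$\mu^{-1}(\mu(y_n))\cap\psi^{-1}\big([\psi(y_n),\psi(y_n')]\big).$$

*Proof.* It suffices to prove the assertion along a subsequence. We use induction on $\dim G$. If the semisimple part of $\mu(x)$ is not central, the cross-section reduces the assertion to a smaller group. Otherwise we subtract it, so that $\mu(x)=\eta$ is nilpotent, and use a second induction on $\dim\mathfrak g_\eta$.

Let $\mathcal S=\eta+\mathfrak g_{\eta^-}$ be the Slodowy slice.

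**Step 1: a special case.** Let a compact connected group $H$ map to the centralizer of the triple. Let $\mathcal S_0\subset\mathcal S$ be an $H$-stable open neighbourhood of $\eta$. We treat the symplectic submanifold $G\times\mathcal S_0$ of $T^*G$, with $K=H$ acting on the right and $x=(1,\eta)$. Its moment maps are $g\sigma$ and, up to sign, $J(\sigma)=\sigma|_{\mathfrak h}$.

After translating, the points are $(1,\sigma_n)$ and $(g_n,\sigma_n')$, with $g_n\to1$ and $\sigma_n=g_n\sigma_n'$. Subtracting their common central component only translates the moment maps. So assume $\sigma_n,\sigma_n'\in[\mathfrak g,\mathfrak g]$.

Choose an $\operatorname{ad}\vartheta$-stable complement $\mathfrak c$ to $\mathfrak g_\eta$. For small $w\in\mathfrak g_\eta$ and $\sigma\in\mathcal S$ near $\eta$, the implicit function theorem gives a unique small $z(w,\sigma)\in\mathfrak c$ with
$$\exp(z(w,\sigma))\exp(w)\sigma\in\mathcal S.$$
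We have $z(0,\sigma)=z(w,\eta)=0$. Moreover, $g_n=\exp(z(w_n,\sigma_n'))\exp(w_n)$ with $w_n\to0$.

If $\sigma_n'=\eta$, the path $(\exp(\tau w_n),\eta)$, $0\le\tau\le1$, joins the two points. So assume $\sigma_n'\ne\eta$.

Put $\gamma(t)=\exp((\log t)\vartheta)$ and use the Kazhdan scaling
$$t\cdot(g,\sigma)=\big(\gamma(t)^{-1}g\gamma(t),\ t^2\gamma(t)^{-1}\sigma\big).$$
It maps fibres of $\mu$ to fibres and multiplies $J$ by $t^2$. Use a norm for which the eigenspaces of $\operatorname{ad}\vartheta$ are orthogonal. For $t\ge1$, the scaling expands $\mathcal S$ away from $\eta$ and does not expand $w\in\mathfrak g_\eta$.

Fix a small $\delta>0$ and choose $t_n\to\infty$ with $|t_n\cdot\sigma_n'-\eta|=\delta$. By uniqueness and continuity, $z$ commutes with the scaling for $1\le t\le t_n$. Since $t_n\cdot w_n\to0$, it follows that $t_n\cdot g_n\to1$.

Along a subsequence, both rescaled points thus converge to the same point $(1,\sigma_\infty)$, with $\eta\ne\sigma_\infty\in\mathcal S\cap[\mathfrak g,\mathfrak g]$. Either $\sigma_\infty$ has noncentral semisimple part, or it is nilpotent with a smaller centralizer than $\eta$.

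Apply the induction hypothesis in $G\times\mathcal S_1$, where $\mathcal S_1$ is a bounded $H$-stable open neighbourhood of $\sigma_\infty$. Scaling back moves the resulting connected sets into $G\times\mathcal S_0$ for large $n$.

**Step 2: the general case.** Apply (T1) to $G\times K$. Let $H$ be the connected stabilizer of $x$, and let $\kappa$ be the $K$-moment value at $x$. Near $x$, the manifold $M$ is a quotient of
$$\{(g,\sigma,p)\in G\times\mathcal S_0\times P:\ J(\sigma)=J'(p)\}.$$
Here $P$ is a small invariant neighbourhood of $K\times\{\kappa\}\times\{0\}$ in $K\times(\kappa+\mathfrak k_\kappa)\times S$. It is a Hamiltonian $K\times H$-manifold, and $J'$ is its $H$-moment map up to sign.

Let $\pi$ be the projection of $\mathfrak h^*$ to a chamber. By (T4), we may assume that $\Psi=(\psi,\pi J')$ maps $P$ openly onto a convex set, with connected fibres. Lift the two sequences to sequences converging to the base point, with $P$-components $p_n,p_n'$. Let $I$ be the segment $[\pi J'(p_n),\pi J'(p_n')]$ and put
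$$P'=\Psi^{-1}\big([\Psi(p_n),\Psi(p_n')]\big).$$
Then $\pi J':P'\to I$ is open and surjective, with connected fibres. The fibres of $J'|_{P'}$ are connected too, because coadjoint stabilizers in $H$ are connected.

By Step 1, the $(g,\sigma)$-components of the two points lie in a connected set $\Gamma$ on which $g\sigma$ is constant and $\pi J\in I$. The projection
$$\{(g,\sigma,p)\in\Gamma\times P':\ J(\sigma)=J'(p)\}\longrightarrow\Gamma$$
is surjective with connected fibres. By openness of $\pi J'$ and compactness of $H$, every convergent sequence in $\Gamma$ has a subsequence with a convergent lift. So the projection is a quotient map, and its source is connected. The image of the source in $M$ is the required connected set. ∎

## 7. Proof of Theorem A

The following lemma is of a kind familiar from [BM].

**Lemma 7.1.** *Let $f\in C^\infty(\mathcal V)$, and suppose its Taylor series at each $y$ is $\Phi^*F_y$ with $F_y\in R_y$. Then $F_y$ is constant along each connected component of a fibre of $\Phi$.*

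*Proof.* The series $F_y$ is unique by Proposition 5.5. Components of analytic sets are connected by chains of analytic arcs. So consider an analytic arc $y(t)$, $0\le t\le1$, in a fibre and in one chart. Write $R=R_{y(t)}$ and $F_t=F_{y(t)}$.

Let $\pi_k$ be reduction modulo $\mathfrak m_R^{k+1}$. Let $T_l(t)$ be the pullback map from $R/\mathfrak m_R^{l+1}$ to $l$-jets at $y(t)$. It is a matrix depending analytically on $t$.

Fix $k$. For each $l\ge k$, the ranks of $T_l(t)$ and of $(T_l(t),\pi_k)$ are maximal outside a finite set. Apply (T6) at a parameter outside all these finite sets. We get an $l$ such that $\ker T_l(t)\subset\ker\pi_k$ for all but finitely many $t$.

Where $T_{l+1}(t)$ has maximal rank, we can locally choose polynomials $Q_t$, smooth in $t$, such that $Q_t\circ\Phi-f$ has zero $(l+1)$-jet at $y(t)$. Differentiating in $t$ shows that $\dot Q_t\circ\Phi$ has zero $l$-jet there. Thus, outside a finite set, $\pi_k\dot Q_t=0$ and $\pi_kQ_t=\pi_kF_t$. So for each $k$, the function $\pi_kF_t$ is locally constant outside a finite set.

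Now fix $t_0$ and $k$, and choose $l\ge k$ by (T6) at $t_0$. On a small open interval on either side of $t_0$, $\pi_lF_t$ has a constant value $Q$. By continuity, $T_l(t_0)Q$ is the $l$-jet of $f$ at $y(t_0)$. Hence $\pi_kQ=\pi_kF_{t_0}$, and there is no jump at $t_0$. ∎

We now prove the theorem. If all points near $x$ are tame, choose $\mathcal V$ to consist of tame points. Apply Proposition 6.1 to $\mathcal V$, with $K=1$. It gives a closed ball $B$ around the base point such that any two points of $B$ with the same moment value lie in one component of that fibre in $\mathcal V$. Take $B$ in a semialgebraic analytic chart, and small enough to embed in $M$.

Since $\nu$ is finite, $\Phi$ is constant on the components of fibres of $\mu$. The flow of an invariant function preserves $\mu$, and hence $\Phi$. This proves (a).

Let $f$ be collective. Its Hamiltonian flow preserves all invariants. These separate orbits, because the action is proper. So the flow is tangent to the orbits, which means that $df$ lies in the span of $d\mu$ at every point. Consequently the lift of $f$ to $\mathcal V$ is constant on components of fibres of $\mu$, and its Taylor series lie in the algebras $A_y$. Since $B$ is compact, (b) follows.

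Under the hypothesis of (c) or (d), Proposition 5.5 shows that each Taylor series of $f$ on $\mathcal V$ has the form $\Phi^*F_y$. By Lemma 7.1 and the choice of $B$, for $y\in B$ the series $F_y$ depends only on $\Phi(y)$. Lift it to a series on $\mathbb C^N$ and take the real part. Then (T7) gives $f|_B=F\circ\Phi$ with $F$ smooth. ∎

The same proof works around every point of $\mathcal V$ with the same $\Phi$. For example, one pair $(\mathfrak a,W)$ serves all of $T^*(G/H)$ when $H$ is compact and connected.

## 8. Proof of Theorem B

We use two observations. First, a module with a large quotient is large. Second,
$$\mathfrak l=\textstyle\sum_j(\operatorname{ad}\eta^-)^j\mathfrak l_\eta,\tag{3}$$
so an element of $\mathfrak h$ that acts trivially on $\mathfrak l_\eta$ is central in $\mathfrak l$.

**Lemma 8.1.** *Let $\mathfrak l$ be real reductive, with each simple ideal complex or of type $\mathfrak{sl}_n(\mathbb R)$. Let $\eta$ be nilpotent, let $\mathfrak h\subset\mathfrak l_\eta$ be the Lie algebra of a compact group, and let $S$ be a unitary module of that group. Suppose the kernel of $\mathfrak h$ on $S$ contains neither a nonzero central element of $\mathfrak l$ nor a compact form of a complex simple ideal. Then $\Sigma=\mathfrak l_\eta/\mathfrak h\oplus S$ is large.*

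*Proof.* A nilpotent centralizer in $\mathfrak{gl}_n(\mathbb R)$ has reductive quotient $\bigoplus\mathfrak{gl}_{m_i}(\mathbb R)$. After conjugation, the projection of $\mathfrak h$ to the ideals $\mathfrak{sl}_n(\mathbb R)$ therefore embeds in a sum $\bigoplus\mathfrak{so}(m_i)$. The module $\Sigma$ maps onto the corresponding sum of spaces of traceless symmetric matrices.

Outside codimension two, a complex symmetric matrix is cyclic, since symmetric matrices of corank at least two have codimension three. The centralizer of a cyclic symmetric matrix consists of polynomials in it, so contains no nonzero skew matrix. It remains to prove largeness for the kernel $\mathfrak h'$ of the projection above.

The algebra $\mathfrak k=[\mathfrak h',\mathfrak h']$ lies in the sum of the complex ideals. There $i\mathfrak k\subset\mathfrak l_\eta$ and $i\mathfrak k\cap\mathfrak h=0$. So $\Sigma\cong\mathfrak k\oplus V$ as an $\mathfrak h'$-module.

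We claim that $\mathfrak h'$ acts faithfully on $V$. A central element of $\mathfrak h'$ acting trivially on $V$ acts trivially on $\mathfrak l_\eta$ and on $S$. It is zero by (3) and the hypothesis. Suppose a simple ideal $\mathfrak k'$ acts trivially on $V$. Then it acts trivially on $S$, and the nontrivial part of the $\mathfrak k'$-module $\mathfrak l_\eta$ is $\mathfrak k'\oplus i\mathfrak k'$. This subalgebra commutes with the triple. By (3) it is the whole nontrivial part of $\mathfrak l$, and so it is an ideal. This is also excluded, and the claim follows.

Outside codimension two, an element $a\in\mathfrak k_{\mathbb C}$ is regular, and its centralizer in $\mathfrak h'_{\mathbb C}$ is of one of two kinds.

- For general $a$ it is toral. Its weights on $V_{\mathbb C}$ span its dual and occur in pairs $\pm\chi$. So stabilizers on $V_{\mathbb C}$ vanish outside codimension two.
- For $a$ on a divisor it is the direct sum of a toral algebra and a nilpotent line. Stabilizers split accordingly, and by faithfulness the general one is zero.

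Thus the pairs $(a,v)$ with nonzero stabilizer have codimension at least two. ∎

**Proof of (i) and (ii).** Let $\bar{\mathfrak h}\cong\mathfrak h/\mathfrak h_0$ be the projection of $\mathfrak h$ to $\mathfrak l_1$. The module $\Sigma^{\mathfrak h_0}$ has $(\mathfrak l_1)_\eta/\bar{\mathfrak h}$ as a quotient. It suffices to show that this quotient is large.

If $\mu(y)$ is semisimple, then $\bar{\mathfrak h}=0$. If $\bar{\mathfrak h}$ is abelian, the quotient is faithful by (3). It is then large, because its weights occur in pairs $\pm\chi$. This proves (i).

Under the hypothesis of (ii), the simple ideals of $\mathfrak l$ are again compact, complex or of type $\mathfrak{sl}_m(\mathbb R)$. Those in $\mathfrak l_1$ are not compact, as they contain nonzero nilpotents. No compact form of one of them centralizes $\eta$. Lemma 8.1 with $S=0$ applies.

**Proof of (iii).** We show that, at every point $y$, the algebra $A_y$ consists of power series in $\mu-\mu(y)$. Work in the cross-section, and now let $\mathfrak l_0$ be the sum of

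- the central elements of $\mathfrak l$ that lie in $\mathfrak h$ and act trivially on $S$, and
- the complex simple ideals having a compact form that lies in $\mathfrak h$ and acts trivially on $S$.

Lemma 8.1 applies to $\mathfrak l/\mathfrak l_0$ and $\mathfrak h/(\mathfrak h\cap\mathfrak l_0)$. By Lemma 5.4, it remains to treat $A(\mu_0)$.

The centre of $\mathfrak l_0$ acts trivially. Let $\mathbf K$ be the complexification of the compact group generated by the compact forms above. Up to a trivial factor and a finite cover, the complexified model for $L_0$ is $T^*\mathbf K$, with the action of $\mathbf K\times\mathbf K$. The closure of its moment image is
$$\{(a,b):\ p(a)=p(-b)\text{ for all invariant polynomials }p\}.$$
This is a complete intersection, and it is smooth wherever $a$ or $b$ is regular. It is therefore normal. The general fibres of the moment map are cosets of a maximal torus, so they are irreducible. Thus this variety is the variety $Y$ of Section 4. By Lemma 5.3 and Proposition 5.2, $A(\mu_0)$ consists of power series in $\mu_0$, as required.

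By Proposition 5.5, $\nu$ is now a closed embedding near $\Phi(y)$. This gives the first assertion of (iii).

Finally, let $f$ be collective, and suppose $\mu^{-1}(\xi)$ is connected. Consider the set of formal series at $\xi$ that pull back to the Taylor series of $f$ at $y\in\mu^{-1}(\xi)$. It is nonempty. By Lemma 7.1 it is locally constant in $y$, and hence constant. Cover a given compact set by finitely many balls in local models and apply (T7) to their disjoint union. The converse is immediate. ∎

## References

[BL] L. Bates, E. Lerman, *Proper group actions and symplectic stratified spaces*, Pacific J. Math. 181 (1997).

[BM] E. Bierstone, P. Milman, *Composite differentiable functions*, Ann. of Math. 116 (1982).

[BS] M. Brodmann, R. Sharp, *Local Cohomology*, Cambridge University Press, 1998.

[CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

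[FM] K. Fazeela, K. S. Subramanian Moosath, *Division property of the momentum map*, An. Şt. Univ. Ovidius Constanţa 15(2) (2007).

[GS] V. Guillemin, S. Sternberg, *Multiplicity-free spaces*, J. Differential Geom. 19 (1984).

[KL] Y. Karshon, E. Lerman, *The centralizer of invariant functions and division properties of the moment map*, Illinois J. Math. 41 (1997).

[K1] F. Knop, *Weyl groups of Hamiltonian manifolds, I*, arXiv:dg-ga/9712010.

[K2] F. Knop, *Convexity of Hamiltonian manifolds*, J. Lie Theory 12 (2002); arXiv:math/0112144.

[K3] F. Knop, *Automorphisms of multiplicity free Hamiltonian manifolds*, J. Amer. Math. Soc. 24 (2011).

[K4] F. Knop, *Multiplicity free quasi-Hamiltonian manifolds*, arXiv:1612.03843.

[Le] E. Lerman, *On the centralizer of invariant functions on a Hamiltonian G-space*, J. Differential Geom. 30 (1989).

[Lo1] I. Losev, *Algebraic Hamiltonian actions*, Math. Z. 263 (2009); numbering as in arXiv:math/0601023.

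[Lo2] I. Losev, *On fibers of algebraic invariant moment maps*, Transform. Groups 14 (2009); numbering as in arXiv:math/0703296.

[Lo3] I. Losev, *Symplectic slices for actions of reductive groups*, Sb. Math. 197 (2006).

[Ma] B. Malgrange, *Frobenius avec singularités, 2. Le cas général*, Invent. Math. 39 (1977).

[MT] R. Moussu, J.-C. Tougeron, *Fonctions composées analytiques et différentiables*, C. R. Acad. Sci. Paris 282 (1976).

[Or] J.-P. Ortega, *Singular dual pairs*, arXiv:math/0201192.
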